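# Large-data scattering and cluster decomposition for the Vlasov–Poisson system with a repulsive harmonic potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Vlasov–Poisson system with external potential $-|x|^2/2$ in dimensions two and three. The data have arbitrary size, and we assume no symmetry, derivatives or spatial moments. In the plasma case every solution scatters, with a modified trajectory in dimension two. In the gravitational case every solution splits into a scattering part and finitely many bound clusters. In dimension two there are no clusters if $\|f_0\|_1\|f_0\|_\infty<128/9$, and this constant is within $4\%$ of optimal. For both signs we construct wave operators for arbitrarily large final data. In the plasma case the wave operators and the scattering map are bijections of the data space.

## 1. Introduction and results

Let $d\in\{2,3\}$ and consider

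$$\partial_tf+v\cdot\nabla_xf+(x+\lambda E)\cdot\nabla_vf=0,\qquad E=K*\rho,\quad \rho=\int f\,dv,\quad K(x)=\frac{x}{|S^{d-1}||x|^d}.\tag{1.1}$$

Here $\lambda=1$ is the plasma case and $\lambda=-1$ the gravitational case.

### Previous results

For $d=2,3$, the scattering results known to us all require small, differentiable data.

- A. and R. Velozo Ruiz [VV] proved global existence and sharp decay for small data.
- Bigorgne and the same authors [BVV] proved small-data modified scattering for $d=2$.
- Huang and Kwon [HK, Theorem 1.1] proved modified scattering for $d=2$ and $f_0=\mu_0^2$, with stated rate $\langle t\rangle^{10}e^{-t}$, when $\mu_0\in C^1$ and
$$\|\langle v\rangle\mu_0\|_2+\|\langle v\rangle^3\mu_0\|_\infty+\|\langle v\rangle\nabla\mu_0\|_\infty\tag{1.2}$$
is small. They also constructed wave operators for small final data with two derivatives, and left the case of large final data open.

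For $d=1$, Huang [H] proved large-data modified scattering in the plasma case, using the one-dimensional identity $\partial_xE=\rho\ge0$. He also constructed wave operators for both signs, with a loss of derivatives. For the three-dimensional system without external potential, Bigorgne [B] constructed wave operators without loss on open sets containing the small data.

### New results

Fix $k>d$, put $\alpha_*=\min(1,k-d)$, and let

$$\mathcal X=\{f\ge0:\ \langle v\rangle^2f\in L^1(\mathbb R^{2d}),\ \langle v\rangle^kf\in L^\infty(\mathbb R^{2d})\}.$$

A *solution* is a function $f$ whose density $\rho$ is bounded in $L^1\cap L^\infty$ on compact time intervals, and which is transported by the characteristic flow $(X,V)(t,z)$, $z=(x,v)$. The field is then log-Lipschitz, so the flow consists of measure-preserving homeomorphisms.

Given a field $E_\infty$ on $\mathbb R^d$, define

$$\Phi_t(a,b)=(a\cosh t-e^{-t}p,\ a\sinh t+e^{-t}p),\qquad p=b+\lambda\theta(t)E_\infty(a),\tag{1.3}$$

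where $\theta(t)=t$ if $d=2$, and $\theta(t)=-\int_t^\infty ds/\cosh s$ if $d=3$. For $d=2$ these are exactly the modified trajectories of [HK]. For $d=3$ we have $\theta(t)\to0$, and the scattering is linear.

**Theorem 1 (all data, both signs).** Let $f_0\in\mathcal X$. There is a unique solution on $[0,\infty)$, and $\sup_t(\|\rho(t)\|_\infty+\|E(t)\|_\infty)<\infty$. There are an integer $N\ge0$, distinct points $a_1,\dots,a_N\in\mathbb R^d$, and a partition $\mathbb R^{2d}=\mathcal U\cup S_1\cup\dots\cup S_N$ with $m_j:=\int_{S_j}f_0>0$, such that the following hold.

(a) *Clusters.* For $z=(x,v)\in S_j$ and $t\ge0$,
$$|X(t,z)-a_j\cosh t|+|V(t,z)-a_j\sinh t|\le C+4e^{-t}|v|.$$

(b) *Radiation.* Let $f^{\rm rad}(t)$ be the transport of $1_{\mathcal U}f_0$. There is $f_\infty\in L^1\cap L^\infty$ such that $f^{\rm rad}(t)\circ\Phi_t\to f_\infty$ in $L^r$ for $1\le r<\infty$. Here
$$E_\infty=K*\Big(\rho_\infty+\sum_jm_j\delta_{a_j}\Big),\qquad\rho_\infty(a)=\int f_\infty(a,b)\,db.$$

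(c) *Cluster sizes.* If $\lambda=1$, then $N=0$. If $\lambda=-1$, then $m_j\|f_0\|_\infty\ge\kappa_d$ for every $j$, where $\kappa_2=128/9$ and $\kappa_3>0$ is an absolute constant. For $d=2$ we also have $\int_{S_j}f_0^2\ge12$.

In particular $N=0$ under any one of the conditions

$$\lambda=1;\qquad\|f_0\|_1\|f_0\|_\infty<\kappa_d;\qquad d=2\ \text{ and }\ \|f_0\|_2^2<12.\tag{1.4}$$

Section 4 gives a two-dimensional gravitational steady state with $\|f\|_1\|f\|_\infty=14.68\ldots$. Thus $128/9=14.22\ldots$ is nearly optimal.

**Theorem 2 (scattering).** Suppose $N=0$, as is the case under (1.4). Let $0<\beta<2\alpha_*$.

(a) We have $f_\infty=f_0\circ\Psi\in\mathcal X$, where $\Psi$ is a measure-preserving homeomorphism of $\mathbb R^{2d}$. The convergence $f(t)\circ\Phi_t\to f_\infty$ is also locally uniform if $f_0$ is continuous.

(b) We have $\|\rho(t)\|_\infty\le Ce^{-dt}$ and $\|(\cosh t)^{d-1}E(t,\cdot\,\cosh t)-E_\infty\|_\infty\le Ce^{-\beta t}$.

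(c) If $g(t)$ is the transport of $g_0\in C^1$ by the flow, then
$$\|g(t)\circ\Phi_t-g_0\circ\Psi\|_\infty\le Ce^{-\beta t}\|\langle v\rangle\nabla g_0\|_\infty.$$

(d) If $f_0$ or $f_\infty$ is globally Lipschitz, then the flow maps and $\Psi$ are $C^1$ diffeomorphisms.

Take $d=2$, $k=6$ and $g_0=\mu_0$. The conclusion of [HK, Theorem 1.1] then holds, with rate $e^{-\beta t}$ for every $\beta<2$, whenever (1.2) is merely **finite** and (1.4) holds. In the plasma case no size condition remains.

We say that a solution *scatters to* $f_\infty\in\mathcal X$ if $f(t)\circ\Phi_t\to f_\infty$ in $L^1$, with $E_\infty=K*\rho_\infty$.

**Theorem 3 (wave operators).** For either sign and every $f_\infty\in\mathcal X$, there is exactly one $f_0=:\Omega_+f_\infty\in\mathcal X$ whose solution scatters to $f_\infty$. The map $\Omega_+$ is a bijection from $\mathcal X$ onto $\{f_0\in\mathcal X:N=0\}$.

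Let $\Omega_-$ be the corresponding map for $t\to-\infty$. If $\lambda=1$, then $\Omega_\pm$ and the scattering map $\Omega_+^{-1}\Omega_-$ are bijections of $\mathcal X$. If $\lambda=-1$, they are bijections of $\{f\in\mathcal X:\|f\|_1\|f\|_\infty<\kappa_d\}$.

This answers the question of [HK] on large final data. We do not describe the internal dynamics of the clusters.

### Method

We first show that $E$ is bounded uniformly in time, so that $X/\cosh t$ has a limit along each characteristic. The clusters are the atoms of the distribution of this limit, and a virial identity restricts them. Away from the atoms, small balls carry little mass. This replaces smallness of the data.

The lens transform is from [HK]. The energy in Section 3 is a kinetic analogue of the one Carles [C] used for the Schrödinger equation. The three-dimensional field bound adapts the method of Pfaffelmoser [P] and Schaeffer [S]. The log-Lipschitz comparison of flows follows the ideas of [MP, L]. Lagrangian or derivative-free approaches to small-data scattering for related models appear in [HP, Ca].

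## 2. Preliminaries

Write $c=\cosh t$ and $h=1-\tanh t=e^{-t}/c$, so that $\dot h=-c^{-2}$ and $\dot\theta=c^{2-d}$. The lens variables are $q=x/c$ and $p=cv-x\sinh t$. This change of variables preserves measure and is the identity at $t=0$. The characteristics become

$$\dot Q=c^{-2}P,\qquad\dot P=\lambda c^{2-d}\mathcal E(t,Q)=\lambda cE(t,X),\tag{2.1}$$

where $\varrho(t,q)=c^d\rho(t,cq)$ and $\mathcal E(t,q)=(K*\varrho)(t,q)=c^{d-1}E(t,cq)$.

In lens variables, $\Phi_t(a,b)=(a-hp,p)$ with $p$ as in (1.3). This is a composition of two shears, so it preserves measure.

### Kernel estimates

Put $\|\sigma\|_*=\|\sigma\|_1+\|\sigma\|_\infty$ and $\omega(r)=r\log(e+1/r)$. The function $\omega$ is increasing and concave. We have

$$|K(x)-K(y)|\le C|x-y|^\alpha\big(|x|^{1-d-\alpha}+|y|^{1-d-\alpha}\big),\qquad0\le\alpha\le1.\tag{2.2}$$

For $\sigma\ge0$ and $B=B(q,r)$, splitting into near and far regions gives the standard bounds

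$$(|K|*\sigma)(q)\le C\|\sigma\|_{L^1(B)}^{1/d}\|\sigma\|_{L^\infty(B)}^{1-1/d}+Cr^{1-d}\|\sigma\|_1,\tag{2.3}$$

$$\int|K(q-y)-K(q'-y)|\,\sigma(y)\,dy\le C\|\sigma\|_*\,\omega(|q-q'|).\tag{2.4}$$

Now let $0\le g\in L^1(\mathbb R^{2d})$, let $Q,Q':\mathbb R^{2d}\to\mathbb R^d$, and consider the push-forwards $\sigma=Q_\#g$ and $\sigma'=Q'_\#g$. The kernel $K(x)\min(1,|x|/\ell)^d$ is $C\ell^{-d}$-Lipschitz. Comparing $K$ with it gives

$$|K*(\sigma-\sigma')(q)|\le C\ell\|\sigma+\sigma'\|_{L^\infty(B(q,\ell))}+C\ell^{-d}\int|Q-Q'|g.\tag{2.5}$$

If $|Q-Q'|\le\eta\langle v\rangle$ and $0<\alpha<1$, then (2.2) gives

$$\|K*(\sigma-\sigma')\|_\infty\le C_\alpha\eta^\alpha\big(\|Q_\#(\langle v\rangle^\alpha g)\|_*+\|Q'_\#(\langle v\rangle^\alpha g)\|_*\big).\tag{2.6}$$

Finally, with $C$ depending on $\|\sigma\|_*+\|\sigma'\|_*$,

$$\int\big|(K*\sigma)(Q)-(K*\sigma')(Q')\big|\,g\le C\,\omega\Big(\int|Q-Q'|g\Big).\tag{2.7}$$

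Indeed, by (2.4) and Fubini, both $\int|(K*\sigma)(Q)-(K*\sigma)(Q')|g$ and $\int|K*(\sigma-\sigma')|\sigma'$ are at most $C\int\omega(|Q-Q'|)g$. Jensen's inequality then gives (2.7).

**Lemma 2.1.** Let $(Q,P)$ be a measure-preserving homeomorphism of $\mathbb R^{2d}$, and let $0\le g\le C\langle v\rangle^{-k'}$ with $k'>d$. Fix $q,p_*\in\mathbb R^d$ and $A\ge1$. If $|P(z)-p_*|\le C(|v|+A)$ whenever $Q(z)=q$, then $Q_\#g(q)\le C'A^d$.

*Proof.* The density at $q$ is at most $C\int\langle(|p-p_*|/C-A)_+\rangle^{-k'}dp$. ∎

**Lemma 2.2.** Let $0<\varepsilon\le1/4$ and $0<\gamma<1$. Let $y,u\ge0$ be Lipschitz on $[t_1,T]\subset[0,\infty)$, with
$$|\dot y|\le4e^{-2t}u,\qquad|\dot u|\le Le^{\varepsilon t}\omega(y)\quad\text{a.e.}$$
Then $n=e^{2\varepsilon t}y+u$ satisfies, with $C=C(\varepsilon,\gamma,L)$,
$$n(t_1)\le C\big(n(T)+n(T)^\gamma\big),\qquad n(T)\le Ce^{2\varepsilon T}\big(n(t_1)+n(t_1)^\gamma\big).$$

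*Proof.* For $\Lambda\ge1$ we have $\omega(y)\le(2+\Lambda+2t)y+e^{-\Lambda-2t}$. Hence $D=\sqrt\Lambda e^{2\varepsilon t}y+u$ satisfies
$$\big|\dot D-2\varepsilon\sqrt\Lambda e^{2\varepsilon t}y\big|\le C\sqrt\Lambda\langle t\rangle e^{-\varepsilon t}D+Le^{-\Lambda-t}.$$
Gronwall's inequality gives
$$D(t_1)\le e^{C\sqrt\Lambda}\big(D(T)+Le^{-\Lambda}\big),\qquad D(T)\le e^{2\varepsilon T+C\sqrt\Lambda}\big(D(t_1)+Le^{-\Lambda}\big).$$
Take $\Lambda=1+\log_+(1/n)$, with $n=n(T)$ or $n=n(t_1)$ respectively. If this value of $n$ is zero, let $\Lambda\to\infty$. ∎

## 3. Global existence and uniform bounds

**Proposition 3.1.** Let $t_0\ge0$ and $g\in\mathcal X$. There is a unique solution on $[0,\infty)$ that equals $g(q,p)$ in lens variables at time $t_0$. It remains in $\mathcal X$ in these variables, and $\sup_t(\|\rho(t)\|_\infty+\|E(t)\|_\infty)<\infty$.

*Proof.* Label the characteristics by their lens coordinates $z$ at time $t_0$.

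**Step 1: local theory.** Consider the convex set of continuous fields, defined for $t\ge0$ with $|t-t_0|\le1/L$, that are bounded by $L$ and have modulus of continuity $L\omega$ in $q$. Their characteristics satisfy $|P(t)-P(t_0)|\le1$. By Lemma 2.1, $\|Q(t)_\#g\|_*$ is bounded independently of $L$.

By (2.3) and (2.4), the map $\mathcal E\mapsto K*Q_\#g$ therefore preserves this set when $L$ is large. By (2.5) its image is equicontinuous in time. It is continuous for locally uniform convergence, by continuous dependence of characteristics, dominated convergence and (2.5). The Schauder–Tychonoff theorem gives a solution, whose lifespan depends only on the two norms defining $\mathcal X$.

Uniqueness follows from (2.7) and Osgood's lemma applied to $\int(|Q-Q'|+|P-P'|)g$.

Let $J\ni t_0$ be a compact interval of existence. The constants below may depend on $g$ and $t_0$, but not on $J$.

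**Step 2: energy.** Put $w=P/c$ and $\mathcal K=\frac12\int|w|^2g$. Then
$$\dot X=w+X\tanh t,\qquad\dot w=-w\tanh t+\lambda E.$$
Let $\Gamma$ be the radial fundamental solution with $\nabla\Gamma=K$. Let $\Gamma_0=\chi\Gamma$, where $\chi\in C_c^\infty$ is radial and equals $1$ near $0$. Set $U=-\frac\lambda2\iint\Gamma_0(x-y)\rho(x)\rho(y)$. Then
$$\begin{aligned}\frac d{dt}(\mathcal K+U)={}&-2\mathcal K\tanh t+\lambda\int w\cdot\big((K-\nabla\Gamma_0)*\rho\big)(X)\,g\\&-\frac\lambda2\tanh t\iint(x-y)\cdot\nabla\Gamma_0(x-y)\rho(x)\rho(y).\end{aligned}$$
This is justified by mollifying $\Gamma_0$, since $\rho$ is bounded on $J$.

The kernel $K-\nabla\Gamma_0$ is bounded, and $\Gamma_0$ and $x\cdot\nabla\Gamma_0$ belong to $L^{1+d/2}$. The usual interpolation in velocity gives $\|\rho\|_{1+2/d}\le C\mathcal K^{d/(d+2)}$. Therefore
$$|U|+\Big|\frac d{dt}(\mathcal K+U)+2\mathcal K\tanh t\Big|\le C(1+\mathcal K)^{3/5}.$$
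Gronwall's inequality bounds $\mathcal K$ on $J\cap[0,t_0+1]$. For $t\ge1$, the quantity $\mathcal K+U$ decreases whenever it is large. Hence
$$\mathcal K+\|\rho\|_{5/3}\le C\quad\text{on }J.\tag{3.1}$$

**Step 3: velocities.** Let $W=2+\sup_{t\in J,\,z}|P(t,z)-P(t_0,z)|/c(t)$, which is finite. Then $g\le C\langle(|w|-W)_+\rangle^{-k}$, so $\|\rho\|_\infty\le CW^d$. By (3.1),
$$\|E\|_\infty\le C\|\rho\|_{5/3}^{5/(3d)}\|\rho\|_\infty^{1-5/(3d)}\le CW^{d-5/3}.\tag{3.2}$$
Since $c(\tau)/c(t)\le2e^{\tau-t}$ for $\tau\le t$, equation (2.1) gives
$$W\le2+C\sup_z\ \sup_{I\subset J,\ |I|\le1}\int_I|E(t,X(t,z))|\,dt,\tag{3.3}$$
where $I$ ranges over intervals. If $d=2$, we get $W\le2+CW^{1/3}$, so $W\le C$.

**Step 4: $d=3$.** Let $I\subset J$ be an interval of length at most $\Delta=W^{-4/3}$. Fix $t_1\in I$ and a label $z_*$, and put $c_1=c(t_1)$. Define
$$Y=c_1\big(Q(t,z)-Q(t,z_*)\big),\qquad\zeta=P(t,z)/c_1,\qquad\xi=P(t_1,z)/c_1,\qquad\xi_*=\xi(z_*).$$
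On $I$ we have $e^{-1}\le c/c_1\le e$. By (3.2), $|\zeta-\xi|\le C_1$ for some $C_1\ge1$ independent of $W$. At each time, $z\mapsto(Y,\zeta)$ preserves measure, and
$$g\le G(\zeta):=C\langle(|\zeta|-eW)_+\rangle^{-k},\qquad\int G\le CW^3.$$
We estimate $\int_I|E(t,X(t,z_*))|\,dt\le C\int_I\int|Y|^{-2}g\,dz\,dt$ in three regions. Put $\ell(z)=W^{2/3}\langle\xi\rangle^{-2}\langle\xi-\xi_*\rangle^{-1}$.

*Region $|\xi-\xi_*|\le4C_1$.* Here $|\zeta-\xi_*|\le5C_1$, so the density in $Y$ is bounded in $L^1\cap L^\infty$. The contribution is at most $C\Delta$.

*Region $|Y|\le\ell$.* We have $\ell\le CW^{2/3}(\langle\zeta\rangle^{-3}+\langle\zeta-\xi_*\rangle^{-3})$. Integrating first in $Y$ bounds the contribution by
$$C\Delta W^{2/3}\int G(\zeta)\big(\langle\zeta\rangle^{-3}+\langle\zeta-\xi_*\rangle^{-3}\big)d\zeta\le C\Delta W^{2/3}\log W.$$
For the last inequality, split each integral at distance $W$ from the centre of its weight.

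*The remaining region.* For fixed $z$, the component of $Y$ along $\xi-\xi_*$ increases with speed at least $|\xi-\xi_*|/(2e^2)$. Thus
$$\int_I|Y|^{-2}1_{|Y|>\ell}\,dt\le\frac C{\ell\,|\xi-\xi_*|}\le CW^{-2/3}\langle\xi\rangle^2.$$
By (3.1) at time $t_1$, the contribution is at most $CW^{-2/3}=C\Delta W^{2/3}$.

Summing over subintervals in (3.3) gives $W\le2+CW^{2/3}\log W$, so again $W\le C$.

In both dimensions, this bound controls $\rho$ and $E$ uniformly in time. It also controls the norms defining $\mathcal X$ on bounded time intervals, so the solution is global. ∎

## 4. The clusters

Take $t_0=0$ and put $E_0=\sup_t\|E(t)\|_\infty$. By (2.1),

$$|P(t)-v|\le E_0\sinh t,\qquad\int_t^\infty|\dot Q|\le h|v|+E_0/c\le2e^{-2t}|v|+2E_0e^{-t}.\tag{4.1}$$

So $a(z)=\lim_{t\to\infty}Q(t,z)$ exists and is continuous. Since $X=cQ$ and $V=P/c+Q\sinh t$,

$$|X-a\cosh t|+|V-a\sinh t|\le3E_0+4e^{-t}|v|.\tag{4.2}$$

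Let $\nu=a_\#f_0$. Let the points $a_j$ be its atoms, let $S_j=\{z:a(z)=a_j\}$, and let $\mathcal U$ be the complement of $\bigcup_jS_j$. Theorem 1(a) is then (4.2).

**Proof of Theorem 1(c).** Fix $j$, and write $S=S_j$, $m=m_j$ and $F=\|f_0\|_\infty$. For $z\in S$ put $y=X-a_j\cosh t$, so that $\ddot y=y+\lambda E(t,X)$. By (4.2), the quantity $I(t)=\int_Sy\cdot\dot y\,f_0$ is bounded.

Write $E=E_S+E_{S^c}$ according to the labels that generate the field. If $z\in S$ and $z'\notin S$, then $|X(t,z)-X(t,z')|\to\infty$ by (4.2). So the mass from $S^c$ within any fixed distance of $X(t,z)$ tends to zero. Since $\rho$ is uniformly bounded, (2.3) shows that $E_{S^c}(t,X(t,z))$ is uniformly bounded and tends to zero.

We apply dominated convergence to the $E_{S^c}$ term and symmetrize the $E_S$ term. This gives

$$\dot I=\mathcal N+\lambda\mathcal V+o(1),\tag{4.3}$$

where
$$\mathcal N=\int_S(|y|^2+|\dot y|^2)f_0,\qquad\mathcal V=\frac1{2|S^{d-1}|}\iint_{S\times S}\frac{f_0(z)f_0(z')}{|X(t,z)-X(t,z')|^{d-2}}.$$
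The map $z\mapsto(y,\dot y)$ preserves measure. Hence, for every $s>0$,

$$sm-\mathcal N\le\int_S(s-|y|^2-|\dot y|^2)_+f_0\le CFs^{d+1}.\tag{4.4}$$

Optimizing in $s$ gives $\mathcal N\ge C^{-1}m^{1+1/d}F^{-1/d}$. If $\lambda=1$, then (4.3) forces $I\to\infty$, a contradiction. So there are no atoms in this case.

Let $\lambda=-1$ and $d=2$. Then $\mathcal V=m^2/(4\pi)$, and boundedness of $I$ requires $\inf_t\mathcal N\le m^2/(4\pi)$. On $\mathbb R^4$,
$$\int(s-|\zeta|^2)_+\,d\zeta=\frac{\pi^2s^3}6,\qquad\int(s-|\zeta|^2)_+^2\,d\zeta=\frac{\pi^2s^4}{12}.$$
Apply Hölder's inequality to the middle term of (4.4) and optimize in $s$. This yields
$$\mathcal N\ge\frac{2m}{3\pi}\sqrt{\frac{2m}F},\qquad\mathcal N\ge\frac{m^2}{4\pi}\,\frac{\sqrt{12}}{\|f_0\|_{L^2(S)}}.$$
Therefore $mF\ge128/9$ and $\|f_0\|_{L^2(S)}^2\ge12$.

Let $\lambda=-1$ and $d=3$, and let $\rho_S$ be the density generated by $S$. Then
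$$\mathcal V\le Cm^{7/6}\|\rho_S\|_{5/3}^{5/6}\le Cm^{7/6}F^{1/3}\mathcal N^{1/2}\le C(mF)^{1/2}\mathcal N,$$
with absolute constants. So (4.3) requires $mF\ge\kappa_3>0$.

Since the total mass is finite, there are finitely many atoms. ∎

**An explicit steady state.** Let $d=2$ and $\lambda=-1$. Let $j_1=3.8317\ldots$ be the first positive zero of the Bessel function $J_1=-J_0'$, and put $r_0=j_1/\sqrt{2\pi}$. Define
$$\psi(x)=\frac1\pi\Big(1-\frac{J_0(\sqrt{2\pi}\,|x|)}{J_0(j_1)}\Big),\qquad f=1_{\{|x|<r_0,\ |v|^2<2\psi(x)\}}.$$
The function $J_0$ decreases on $[0,j_1]$ and $J_0(j_1)<0$. Hence $\psi>0$ in the disc $|x|<r_0$, while $\psi$ and $\nabla\psi$ vanish on its boundary.

In the disc, $\rho=2\pi\psi$ and $\Delta\psi=2-\rho$. By radial symmetry, $x-E=\nabla\psi$ there. Conservation of $|v|^2/2-\psi$ shows that the set defining $f$ is invariant. Thus $f\in\mathcal X$ is stationary, and
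$$\|f\|_1\|f\|_\infty=\int_{|x|<r_0}(2-\Delta\psi)=2\pi r_0^2=j_1^2=14.68\ldots$$

## 5. Characteristics in a convergent field

In this section $\mathcal E$ is any continuous field on $[t_*,\infty)\times\mathbb R^d$ that is bounded and log-Lipschitz, uniformly on bounded time intervals. Let $O\subset\mathbb R^d$ have finite complement. Assume that for some $0<\beta_0\le1$, and for $q,q'$ in any given compact subset of $O$,

$$|\mathcal E(t,q)-\mathcal E(t,q')|\le Ce^{t/4}\omega(|q-q'|),\qquad|\mathcal E(t,q)-E_\infty(q)|\le Ce^{-\beta_0t}.\tag{5.1}$$

Set $E_\infty=0$ outside $O$. We say that a solution of (2.1) has *final data* $(a,b)\in O\times\mathbb R^d$ if $Q\to a$ and $R:=P-b-\lambda\theta E_\infty(a)\to0$. Note that

$$\dot R=\lambda c^{2-d}\big(\mathcal E(t,Q)-E_\infty(a)\big).\tag{5.2}$$

Let $\Psi_T(a,b)$ be the value at time $t_*$ of the characteristic that equals $\Phi_T(a,b)$ at time $T$. Let $\mathcal U$ be the set of points at time $t_*$ for which $Q$ has a limit in $O$.

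**Lemma 5.1.** Each $(a,b)\in O\times\mathbb R^d$ is the final data of exactly one characteristic. Call its value at time $t_*$ $\Psi(a,b)$. Then $\mathcal U$ is open, $\Psi:O\times\mathbb R^d\to\mathcal U$ is a measure-preserving homeomorphism, and $\Psi_T\to\Psi$ locally uniformly. If $g\in L^r$ with $1\le r<\infty$ vanishes outside $\mathcal U$, then $g\circ\Psi_T\to g\circ\Psi$ in $L^r$.

*Proof.* Suppose $Q\to a\in O$. The field is uniformly bounded near $a$, so $|P|\le C\langle t\rangle$. By (2.1), (5.1) and (5.2), the characteristic has final data, and

$$|Q-a|\le C\langle t\rangle e^{-2t},\qquad|R|\le Ce^{-\beta_0t}.\tag{5.3}$$

For two characteristics with the same final data, apply Lemma 2.2 to $y=|Q-Q'|$ and $u=|P-P'|$, with $t_1$ large. Letting $T\to\infty$ shows that they coincide.

For existence, let $(a,b)$ range over a compact set, and take the characteristic through $\Phi_T(a,b)$ at time $T$. Then $R(T)=0$. As long as $|R|\le1$ on $[t,T]$,
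$$|Q(t)-a|\le h(T)|P(T)|+\int_t^Tc^{-2}|P|\le C\langle t\rangle e^{-2t}.$$
If $t\ge t_1$, with $t_1$ large and independent of $T$, this keeps $Q$ in a compact subset of $O$. Then (5.2) gives $|R(t)|\le Ce^{-\beta_0t}\le1/2$. By continuity, (5.3) holds on $[t_1,T]$, uniformly in $T$.

For $T'>T$, the two corresponding characteristics therefore satisfy
$$e^{T/2}|Q-Q'|(T)+|P-P'|(T)\le Ce^{-\beta_0T}.$$
By Lemma 2.2 their values at time $t_1$ are uniformly Cauchy, and hence so are their values at time $t_*$. The limit satisfies (5.3), so it has final data $(a,b)$.

Thus $\Psi$ is a continuous bijection onto $\mathcal U$. By invariance of domain, $\mathcal U$ is open and $\Psi$ is a homeomorphism.

For $z=\Psi(a,b)$ we have
$$\Psi_T^{-1}(z)=\big(A,\ P(T)-\lambda\theta(T)E_\infty(A)\big),\qquad A=Q(T)+h(T)P(T).$$
Here $|A-a|\le C\langle T\rangle e^{-2T}$, so (5.1) gives $\theta(T)(E_\infty(A)-E_\infty(a))\to0$. Hence $\Psi_T^{-1}\to\Psi^{-1}$ pointwise on $\mathcal U$.

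Each $\Psi_T$ preserves measure. For $0\le\varphi\in C_c(\mathbb R^{2d})$, Fatou's lemma gives both $\int\varphi\circ\Psi\le\int\varphi$ and $\int_{\mathcal U}\varphi\circ\Psi^{-1}\le\int\varphi$. So $\Psi$ preserves measure.

For $g\in C_c(\mathcal U)$, the last assertion follows from almost everywhere convergence and equality of norms. The general case follows by density. ∎

## 6. The radiation: proof of Theorem 1(b)

We return to the solution of Section 4. Let $O=\mathbb R^d\setminus\{a_1,\dots,a_N\}$ and
$$\delta(q)=\min(1,|q-a_1|,\dots,|q-a_N|).$$
In particular, $\delta\equiv1$ if $N=0$. The following estimate is the key step.

**Proposition 6.1.** For every $\varepsilon>0$, we have $\varrho(t,q)\le C_\varepsilon e^{\varepsilon t}\delta(q)^{-d}$.

*Proof.* Set
$$G(t)=\sup_q\delta(q)c^{2-d}|\mathcal E(t,q)|\le E_0c,\qquad H(t)=1+\int_0^tG.$$

*The field controls the density.* Suppose $Q(t,z)=q$, with $\delta=\delta(q)>0$. Define $\tau_0$ by
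$$e^{\tau_0}=1+8E_0/\delta+(8|v|/\delta)^{1/2}.$$
For $\tau_0\le\tau\le t$, (4.1) gives $|Q(\tau)-q|\le\delta/2$, and so $|\dot P(\tau)|\le2G(\tau)/\delta$. For $\tau\le\tau_0$, it gives $|P(\tau)-v|\le E_0e^{\tau_0}\le|v|+C/\delta$. Hence $|P(t)|\le2|v|+CH(t)/\delta$. By Lemma 2.1,

$$\varrho(t,q)\le C\big(H(t)/\delta(q)\big)^d.\tag{6.1}$$

*The density controls the field.* Let $0<r\le1/4$, let $B=B(q,r\delta)$, and put $m=\int_B\varrho(t)$. Proposition 3.1 also gives $\varrho\le Cc^d$. Together with (6.1), this yields $\|\varrho\|_{L^\infty(B)}^{1-1/d}\le Cc^{d-2}H/\delta$. By (2.3),

$$\delta c^{2-d}|\mathcal E(t,q)|\le Cm^{1/d}H+Cr^{1-d}(c\delta)^{2-d},\tag{6.2}$$

with $C$ independent of $r$.

If $c\delta\le(1+E_0)/r$, the left side of (6.2) is at most $E_0c\delta\le E_0(1+E_0)/r$.

Otherwise the last term of (6.2) is at most $Cr^{1-d}$. In this case, labels with $|v|\le e^t$ satisfy $|Q(t)-a|\le(1+E_0)/c\le r\delta$. The ball $\overline B(q,2r\delta)$ contains no atom of $\nu$. Writing $\nu_c$ for the non-atomic part of $\nu$, we obtain
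$$m\le\sup_y\nu_c\big(\overline B(y,2r)\big)+\int_{|v|>e^t}f_0.$$
The first term tends to zero as $r\to0$, because $\nu_c$ is finite and has no atoms. The second tends to zero as $t\to\infty$.

Choosing $r$ small, we get $G\le\varepsilon H+C_\varepsilon$ for large $t$, and hence for all $t$ after enlarging $C_\varepsilon$. So $H\le C_\varepsilon e^{\varepsilon t}$ for every $\varepsilon>0$, and (6.1) finishes the proof. ∎

**Convergence of the field.** Let $O_\eta=\{\delta\ge\eta\}$ for $0<\eta\le1$. In the rest of this section, constants may depend on $\eta$.

Apply (2.4) to $\varrho1_{O_{\eta/2}}$, and apply (2.2) with $\alpha=1$ to the rest of $\varrho$. This gives the first bound in (5.1), uniformly on $O_\eta$.

For $t\le t'\le t+1$ we have $\int|Q(t)-Q(t')|f_0\le Ce^{-t}$. Use (2.5) with $\ell=\eta e^{-t/4}/2$, and Proposition 6.1 with $\varepsilon=1/20$. This gives
$$\sup_{O_\eta}|\mathcal E(t)-\mathcal E(t')|\le Ce^{-t/5}.$$
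So $\mathcal E(t)$ converges on $O$ to a field $E_\infty$. Both fields are uniformly bounded on $O_\eta$, and (5.1) holds there with $\beta_0=1/5$.

Lemma 5.1, with $t_*=0$, now gives
$$f^{\rm rad}(t)\circ\Phi_t=(1_{\mathcal U}f_0)\circ\Psi_t\longrightarrow f_\infty:=f_0\circ\Psi\quad\text{in }L^r.$$
Since $\Psi$ preserves measure, $\nu=\rho_\infty+\sum_jm_j\delta_{a_j}$.

**Identification of $E_\infty$.** Let $z=(x,v)=\Psi(a,b)$ with $\delta(a)\ge2\eta$. By (4.1), $|Q(t)-a|\le C\langle v\rangle e^{-t}$. Also by (4.1), $Q(t)\in O_\eta$ for $t\ge\tau_1$, where $e^{\tau_1}=C\langle v\rangle^{1/2}$.

For $t\le\tau_1$ we have $|P-v|+|\theta E_\infty(a)|\le C\langle v\rangle^{1/2}$. For $t\ge\tau_1$, boundedness of the field and (5.1) give
$$|\mathcal E(t,Q)-E_\infty(a)|\le Ce^{t/4}|Q-a|^{1/2}+Ce^{-t/5}\le C\langle v\rangle^{1/2}e^{-t/5}.$$
Integrating (5.2), we obtain for all $t\ge0$

$$|P(t)-\lambda\theta(t)E_\infty(a)-v|\le C\langle v\rangle^{1/2},\qquad|b-v|\le C\langle v\rangle^{1/2}.\tag{6.3}$$

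Thus $\langle b\rangle$ and $\langle v\rangle$ are comparable, and $\rho_\infty$ is bounded on $O_{2\eta}$. Applying (2.5) to the maps $Q(t)$ and $a$, with the same $\ell$, shows that $E_\infty=K*\nu$ on $O$. This completes the proof of Theorem 1. ∎

## 7. Proof of Theorem 2

Now $\delta\equiv1$, so all the estimates of Section 6 are global.

**(a)** We have $\mathcal U=\mathbb R^{2d}$, and (6.3) gives $f_\infty\in\mathcal X$. The remaining assertions follow from Lemma 5.1. In particular, $E_\infty$ is bounded and globally Hölder continuous of every exponent below $1$.

**(b)** Fix $0<\alpha<\alpha_*$. By (6.3) and (4.1),
$$|P-\lambda\theta E_\infty(Q)|\le C\langle v\rangle+C\langle t\rangle|Q-a|^{1/2}\le C\langle v\rangle.$$
Apply Lemma 2.1 with $p_*=\lambda\theta E_\infty(q)$ and $k'=k-\alpha$. It gives
$$\sup_t\|Q(t)_\#(\langle v\rangle^\alpha f_0)\|_*<\infty.$$
Hence $\varrho$ is uniformly bounded, which is the claimed decay of $\rho$. It also follows that $\mathcal E$ is uniformly log-Lipschitz. By (a) and (6.3), $\|a_\#(\langle v\rangle^\alpha f_0)\|_*$ is finite as well.

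Since $\mathcal E$ is bounded, $|P-v|\le Ct$. Using (2.1), (2.6) and (5.2) in turn, we get

$$|Q-a|\le C\langle v\rangle\langle t\rangle e^{-2t},\qquad\|\mathcal E(t)-E_\infty\|_\infty\le C\langle t\rangle e^{-2\alpha t},\qquad|R|\le C\langle v\rangle^\alpha\langle t\rangle e^{-2\alpha t}.\tag{7.1}$$

Taking $2\alpha>\beta$ proves (b).

**(c)** We have $\frac d{dt}(Q+hP)=h\dot P=O(e^{-2t})$, so $Q(T)=a-hP(T)+O(e^{-2T})$. At time $T$, the characteristic with final data $(a,b)$ therefore differs from $\Phi_T(a,b)$ by $|R(T)|$ in $p$, and by at most $h|R(T)|+Ce^{-2T}$ in $q$.

In Lemma 2.2, for any small $\varepsilon>0$, this means $n(T)\le C\langle b\rangle^\alpha e^{-2(\alpha-\varepsilon)T}$. Choose $\alpha,\varepsilon,\gamma$ with $2\gamma(\alpha-\varepsilon)\ge\beta$. Then
$$|\Psi_T(a,b)-\Psi(a,b)|\le C\langle b\rangle^\alpha e^{-\beta T}.$$
On the segment joining these two points, the velocity is $b+O(\langle b\rangle^{\max(\alpha,1/2)})$, by (6.3). Since $\alpha<1$, we have $\langle v\rangle\ge\langle b\rangle/C$ along the segment. The mean value theorem applied to $g_0\circ\Psi_T-g_0\circ\Psi$ proves (c).

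**(d)** Let $\Xi_t$ be the flow in lens variables. By Lemma 2.2, for every $\varepsilon>0$ and $r=|z-z'|\le1$,

$$|\Xi_t^{\pm1}(z)-\Xi_t^{\pm1}(z')|\le C_\varepsilon e^{\varepsilon t}r^{1/2}.\tag{7.2}$$

Use (4.1) and (7.2) at the time $t$ with $e^t=r^{-1/4}$. This gives $|a(z)-a(z')|\le C\langle v\rangle r^{1/4}$. At the same time $t$, the identity $b=P-\lambda\theta E_\infty(a)-R$ and (7.1) give $|b(z)-b(z')|\le C\langle v\rangle r^\sigma$ for some $\sigma\in(0,1/4)$. Under either hypothesis of (d), it follows that
$$|f_0(z)-f_0(z')|\le C\langle v\rangle|z-z'|^\sigma.$$

Let $\tilde f(t)=f_0\circ\Xi_t^{-1}$. By (7.2) and $|P-v|\le Ct$, for $|q-q'|\le1$,
$$|\tilde f(t,q,p)-\tilde f(t,q',p)|\le C_\varepsilon e^{\varepsilon t}\min\big(\langle p\rangle|q-q'|^{\sigma/2},\ \langle p\rangle^{-k}\big).$$
Integrate in $p$ and apply the Schauder estimate. We get $\|\mathcal E(t)\|_{C^{1,\sigma'}}\le C_\varepsilon e^{\varepsilon t}$, with $\sigma'>0$ independent of $\varepsilon$.

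For $t\le t'\le t+1$, interpolate this bound with $\|\mathcal E(t)-\mathcal E(t')\|_\infty\le Ce^{-t/5}$, taking $\varepsilon$ small. It follows that $\mathcal E(t)\to E_\infty$ exponentially in $C^{1,\sigma'/2}$. Interpolation also shows that $\nabla\mathcal E$ is continuous in time. Thus $\nabla\mathcal E$ is bounded and continuous, and the flow is $C^1$.

Apply Gronwall's inequality to the linearization of (2.1). Since $\int_0^\infty\langle t\rangle c^{-2}dt<\infty$, we get $|\nabla_zQ|\le C$ and $|\nabla_zP|\le C\langle t\rangle$. Hence $a\in C^1$, with $|\nabla_zQ-\nabla_za|\le C\langle t\rangle e^{-2t}$. Finally,
$$b=v-\lambda\theta(0)E_\infty(a)+\lambda\int_0^\infty c^{2-d}\big(\mathcal E(t,Q)-E_\infty(a)\big)dt.$$
The $z$-derivative of the integrand decays exponentially, locally uniformly in $z$. So $\Psi^{-1}\in C^1$. It preserves measure, so its Jacobian has modulus one and it is a diffeomorphism. ∎

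## 8. Proof of Theorem 3

Fix $f_\infty\in\mathcal X$ and $0<\alpha<\alpha_*$. The field $E_\infty=K*\rho_\infty$ is bounded and globally $\frac12$-Hölder.

**Approximate solutions.** By Proposition 3.1, there is a solution equal to $f_\infty\circ\Phi_T^{-1}$ at time $T$. Call its lens field $\mathcal E^T$. Label its characteristics by $(a,b)$, so that they equal $\Phi_T(a,b)$ at time $T$, and define $R$ as in Section 5. The constants below do not depend on $T$.

Suppose that, for some $t\le T$,

$$\|\mathcal E^T(\tau)-E_\infty\|_\infty\le e^{-\alpha\tau}\qquad\text{for }t<\tau\le T.\tag{8.1}$$

This is vacuous when $t=T$. For a fixed label, put $\bar R=\sup_{[t,T]}|R|$. For $\tau\in[t,T]$, equations (2.1) and (5.2) give
$$|Q(\tau)-a|\le C\langle\tau\rangle e^{-2\tau}(\langle b\rangle+\bar R),$$
$$|R(\tau)|\le\int_\tau^T\big(e^{-\alpha s}+C|Q(s)-a|^{1/2}\big)ds\le Ce^{-\alpha\tau/2}(\langle b\rangle+\bar R)^{1/2}.$$
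The last bound is sublinear in $\bar R$, so $\bar R\le C\langle b\rangle^{1/2}$. Therefore

$$|Q(\tau)-a|\le C\langle b\rangle\langle\tau\rangle e^{-2\tau},\qquad|R(\tau)|\le C\langle b\rangle^{1/2}e^{-\alpha\tau/2}.\tag{8.2}$$

It follows that $|P-\lambda\theta E_\infty(Q)|\le C\langle b\rangle$. Lemma 2.1 and (2.6) then give, on $[t,T]$,

$$\|Q(\tau)_\#(\langle b\rangle^\alpha f_\infty)\|_*\le C,\qquad\|\mathcal E^T(\tau)-E_\infty\|_\infty\le C\langle\tau\rangle e^{-2\alpha\tau}.\tag{8.3}$$

Choose $T_0$ so that the last expression is at most $\frac12e^{-\alpha\tau}$ for $\tau\ge T_0$. By (2.5), $\mathcal E^T$ is continuous in time with values in $L^\infty$. A continuity argument now gives (8.1)–(8.3) on $[T_0,T]$, for every $T>T_0$.

**Existence.** By (2.4), (2.5), (8.2) and (8.3), the fields $\mathcal E^T$ are uniformly bounded, uniformly log-Lipschitz and equicontinuous in time. A subsequence converges locally uniformly on $[T_0,\infty)\times\mathbb R^d$. The limit $\mathcal E$ is bounded and satisfies (5.1) with $O=\mathbb R^d$. So Lemma 5.1 applies with $t_*=T_0$ and $\mathcal U=\mathbb R^{2d}$.

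For each label $(a,b)$, the approximate characteristics are precompact on bounded time intervals. By (8.2), every limit is a characteristic of $\mathcal E$ with final data $(a,b)$. Hence they converge to the unique such characteristic, which we call $(Q,P)(t,a,b)$.

By dominated convergence, the positions also converge in $L^1(f_\infty\,da\,db)$. The density bound in (8.3) passes to the limit, and (2.5) gives $\mathcal E(t)=K*Q(t)_\#f_\infty$.

Thus $f_\infty\circ(Q,P)(t)^{-1}$ is a solution on $[T_0,\infty)$, written in lens variables. By Lemma 5.1 it scatters to $f_\infty$. By (8.2) it belongs to $\mathcal X$ at time $T_0$. Proposition 3.1 extends it to $[0,\infty)$, with $f_0\in\mathcal X$.

**Uniqueness.** Suppose a solution with $f_0\in\mathcal X$ scatters to $f_\infty$. Then
$$(Q+hP)(t)_\#f_0=\int f(t)\circ\Phi_t\,db\longrightarrow\rho_\infty\quad\text{in }L^1.$$
By (4.1), $Q+hP\to a$ pointwise. So $\nu=\rho_\infty$, and $N=0$. Theorem 1 therefore produces the same field $E_\infty$, the same maps $\Phi_t$, and the same limit $f_\infty$.

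Given two such solutions, label both flows by their final data, and put
$$y=\int|Q-Q'|f_\infty,\qquad u=\int|P-P'|f_\infty.$$
By Theorem 2(b) and (2.7), these satisfy the hypotheses of Lemma 2.2 with $\varepsilon=1/4$. By (7.1) and (6.3), $e^{T/2}y(T)+u(T)\to0$. Hence $y(0)=u(0)=0$, and the initial data coincide.

**Bijectivity.** The uniqueness argument shows that $\Omega_+$ is injective and takes values in $\{N=0\}$. By Theorems 1(b) and 2(a), it is onto that set.

The symmetry $(t,x,v)\mapsto(-t,x,-v)$ preserves (1.1) and $\mathcal X$, and gives the same statements for $\Omega_-$. By Theorem 2(a), $\Omega_\pm$ preserve all $L^r$ norms. The remaining assertions follow from (1.4). ∎
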